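# Exact Phase-Only Interference Nulling in Line-of-Sight Channels: Achievable Responses and Element Scaling Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many phase-only elements are needed to place exact nulls in $m$ arbitrary line-of-sight directions. Equivalently, it determines how long a polynomial with unimodular coefficients must be to vanish at $m$ prescribed points of the unit circle. The known sufficient length is exponential in $m$. We prove that the answer is $\Theta(m^2)$. Hence a reflecting surface can make a $K$-user interference channel interference-free for all admissible directions with $\Theta(K^4)$ elements, and this order cannot be improved. For random directions, $O(K^2\log^2K)$ elements suffice. With the same orders, phase-only control reproduces exactly every response of an amplitude-controlled surface, up to an arbitrarily small fixed attenuation. In the proof, a min–max alignment measure selects a random configuration, and a second stage removes its residual interference. Finally, the results are extended to planar surfaces.

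**Index Terms.** Interference nulling, interference alignment measure, degrees of freedom, reconfigurable intelligent surface, unimodular polynomials.

## I. Introduction

Interference alignment gives $K/2$ degrees of freedom (DoF) in the $K$-user interference channel [2]. A reconfigurable intelligent surface can give all $K$ DoF if it cancels every cross link. With adjustable reflection amplitudes, this is a linear problem. A lossless passive element, however, controls only a phase, and then even the existence of a solution is in question.

The same difficulty is classical in phase-only null steering [3], [4]. Newman and Giroux [5] constructed a polynomial with unimodular coefficients whose only zeros on the unit circle are $m$ prescribed points. Its degree is $(4^m-1)/3$. If further zeros are allowed, the product $\prod_{l=1}^m(1-(z/z_l)^{2^{l-1}})$ has $2^m$ coefficients, which is still exponential. Jiang and Yu [6] used [5] to show that $(4^{K(K-1)}-1)/3$ elements per side suffice for $K$ users with line-of-sight channels. They pointed out the gap between this guarantee and their simulations, in which about $2K(K-1)$ elements were enough. The recent work [7] studies the element count for random channels. To our knowledge, no subexponential bound valid for all directions was known.

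Our approach resembles the opportunistic interference alignment of Lee, Choi and Rao [1], where a surplus of users takes the place of missing antennas. They score each random candidate by a min–max distance from a subspace, bound the expected score, and convert the bound into a user scaling law. They also divide the selection into two stages. We have a surplus of elements, and our candidates are random phase configurations. In [1] the residual interference never vanishes, so the number of users must grow with the power. Here a sufficiently good candidate can be refined to an exact null, so the number of elements does not depend on the power. Our findings are as follows.

- For any $m$ directions, $N\ge C\varepsilon^{-4}\log(2/\varepsilon)\,m^2$ phase-only elements reproduce exactly the $m$ responses of any surface whose amplitudes are at most $1-\varepsilon$.
- With $N\le 1+m^2/36$ elements, some sets of $m$ directions cannot be nulled. The scaling law is therefore $\Theta(m^2)$, and $\Theta(K^4)$ for $K$ users.
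- For random directions, $O(K^2\log^2K)$ elements suffice with high probability, while more than $K(K-1)$ are necessary.

Several ingredients come from other work. Passing from an $\ell_1$ sampling inequality to an exact solution is the strategy that Bondarenko, Radchenko and Viazovska used for spherical designs [8]. Controlling random $\ell_1$ sums by contraction follows Talagrand [9]. Products of notch polynomials go back to Halász (see [10, Ch. 5]), and pointwise bounds for exponential sums related to Lemma 7 appear in [11], [12]. The converse adapts the argument of Borwein, Erdélyi and Kós [13].

Section II formulates the problem. Section III introduces the alignment measure and proves a criterion for arbitrary channels. Section IV derives the scaling laws. Section V gives a practical scheme, Section VI treats planar surfaces, and Section VII concludes.

*Notations.* The unit circle is $\mathbb T$, and $\circ$ is the entrywise product. A vector $\mathbf v\in\mathbb C^N$ is identified with the polynomial $v(z)=\sum_{n=0}^{N-1}v_nz^n$. We write $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f(\theta)\,d\theta$, and convolution on the circle is normalized in the same way. Distances between angles are circular, and logarithms are natural. The letter $C$ denotes an absolute constant that may change from line to line.

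## II. Problem Formulation

### A. System Model

There are $K\ge2$ single-antenna pairs, and the direct paths are blocked. They communicate through a uniform linear surface with reflection coefficients $\mathbf v\in\mathbb T^N$. As in [6], the channel from transmitter $j$ to element $n$ is $\beta_jb_j^n$, and the channel from element $n$ to receiver $k$ is $\gamma_ka_k^n$. The path gains $\beta_j,\gamma_k$ are nonzero, and $a_k,b_j\in\mathbb T$ are set by the directions. The end-to-end gain is
$$h_{kj}=\gamma_k\beta_j\,v(a_kb_j).$$
We call $a_kb_j$ a *direct node* if $k=j$ and a *cross node* otherwise.

Nulling is *feasible* if some $\mathbf v\in\mathbb T^N$ vanishes at every cross node and at no direct node. The channel is then diagonal and has $K$ DoF. This requires that no direct node equal a cross node, and we call such directions *admissible*.

### B. Problem Description

More generally, let $z_1,\dots,z_m\in\mathbb T$ be any nodes, with repetitions allowed, and put
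$$\mathcal N=\Big\{\mathbf u\in\mathbb C^N:\ \prod_{l=1}^m(z-z_l)\ \text{divides}\ u(z)\Big\}.\tag{1}$$
Vectors that differ by an element of $\mathcal N$ have the same response at every node.

For $0<\varepsilon\le1$, we call a subspace $\mathcal N\subset\mathbb C^N$ *$\varepsilon$-complete* if, for every $\mathbf x$ with $\|\mathbf x\|_\infty\le1-\varepsilon$, there is $\mathbf v\in\mathbb T^N$ with $\mathbf v-\mathbf x\in\mathcal N$. The case $\mathbf x=\mathbf 0$ is null steering.

**Lemma 1.** Let the directions be admissible and $N>K(K-1)$. If the space (1) of all $K^2$ nodes is $\frac12$-complete, then nulling is feasible.

*Proof.* Let $x(z)$ be a nonzero multiple of $\prod_{k\ne j}(z-a_kb_j)$ with $\|\mathbf x\|_\infty\le\frac12$. It vanishes at the cross nodes and at no direct node. Completeness gives a unimodular $\mathbf v$ with the same values at all nodes. ∎

## III. Interference Alignment Measure

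In this section $\mathcal N$ is any proper subspace of $\mathbb C^N$, so no channel model is assumed. We fix a target $\mathbf x$ with $\|\mathbf x\|_\infty\le1-\varepsilon$.

### A. When Can the Residual Interference Be Removed?

A small change of phase moves $v_n$ only in the direction $iv_n$. The residual can be removed if these tangent moves can cancel it before the curvature of the circle matters. Two properties of a candidate are therefore relevant: its distance from $\mathbf x+\mathcal N$, and the reach of its tangent moves. The measure below combines them.

### B. Preliminaries

Let $\mathbf\Pi$ be the orthogonal projector onto $\mathcal E=\mathcal N^\perp$, and let $\mathbf e_n$ be the $n$th coordinate vector. The *leverage* of element $n$ is
$$p_n=\Pi_{nn}=\sum_l|\Pi_{nl}|^2=\operatorname{dist}(\mathbf e_n,\mathcal N)^2.$$
Define $\sigma>0$ by
$$\sum_{n:\,p_n>0}e^{-\sigma^2/p_n}=\frac12.\tag{2}$$

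**Lemma 2.** If $\boldsymbol\xi$ has independent zero-mean entries with $|\xi_n|\le2$, then $\mathbb E\|\mathbf\Pi\boldsymbol\xi\|_\infty\le9\sigma$.

*Proof.* Hoeffding's inequality, applied to the real and imaginary parts, gives $\Pr[|(\mathbf\Pi\boldsymbol\xi)_n|\ge a]\le4e^{-a^2/(16p_n)}$. For $u\ge1$, the union bound and (2) give
$$\Pr[\|\mathbf\Pi\boldsymbol\xi\|_\infty\ge4\sigma u]\le4\sum_n\big(e^{-\sigma^2/p_n}\big)^{u^2}\le4\cdot2^{-u^2}.$$
The expectation is thus at most $4\sigma\big(2+4\int_2^\infty2^{-u^2}du\big)\le9\sigma$. ∎

### C. Alignment Measure of Each Candidate

For $\mathbf v\in\mathbb T^N$, define the residual and the steering margin by
$$\rho(\mathbf v)=\min_{\mathbf u\in\mathcal N}\max_n|v_n-x_n-u_n|,\qquad 
\mu(\mathbf v)=\min_{\mathbf y\in\mathcal E,\ \|\mathbf y\|_1=1}\ \sum_n|\operatorname{Im}(\bar y_nv_n)|.$$
The residual is a min–max distance from a subspace, like the measure of [1]. Our *interference alignment measure* is
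$$\mathfrak q(\mathbf v)=\rho(\mathbf v)/\mu(\mathbf v)^2,$$
with $\mathfrak q=\infty$ when $\mu=0$. The definitions immediately give
$$|\mathbf y^\dagger(\mathbf v-\mathbf x)|\le\rho(\mathbf v)\|\mathbf y\|_1\quad(\mathbf y\in\mathcal E),\qquad \mu(\mathbf v')\ge\mu(\mathbf v)-\|\mathbf v'-\mathbf v\|_\infty.\tag{3}$$

Given $\mathbf v$, a *refinement step* solves the linear program
$$\min_{\mathbf t\in\mathbb R^N}\|\mathbf t\|_\infty\quad\text{subject to}\quad \mathbf v-\mathbf x+i\,\mathbf v\circ\mathbf t\in\mathcal N,\tag{4}$$
and replaces each $v_n$ by $v_ne^{it_n}$.

**Lemma 3.** If $\mathfrak q(\mathbf v^{(0)})\le\frac18$, then repeated refinement is well defined and converges to some $\mathbf v\in\mathbb T^N$ with $\mathbf v-\mathbf x\in\mathcal N$. Moreover, $\rho(\mathbf v^{(\ell)})\le4^{-2^\ell}$.

*Proof.* We first show that (4) is feasible, with value at most $\rho(\mathbf v)/\mu(\mathbf v)$, whenever $\mu(\mathbf v)>0$. Consider the compact convex set
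$$\mathcal Z=\{\mathbf\Pi(i\,\mathbf v\circ\mathbf t):\ \mathbf t\in\mathbb R^N,\ \|\mathbf t\|_\infty\le\rho(\mathbf v)/\mu(\mathbf v)\}\subset\mathcal E.$$
For every $\mathbf y\in\mathcal E$,
$$\max_{\mathbf w\in\mathcal Z}\operatorname{Re}\mathbf y^\dagger\mathbf w=\frac{\rho(\mathbf v)}{\mu(\mathbf v)}\sum_n|\operatorname{Im}(\bar y_nv_n)|\ge\rho(\mathbf v)\|\mathbf y\|_1\ge\operatorname{Re}\mathbf y^\dagger\mathbf\Pi(\mathbf x-\mathbf v).$$
No real hyperplane of $\mathcal E$ separates $\mathbf\Pi(\mathbf x-\mathbf v)$ from $\mathcal Z$. The point therefore lies in $\mathcal Z$, as claimed.

Since $|e^{it}-1-it|\le t^2/2$, the refined vector $\mathbf v'$ satisfies
$$\rho(\mathbf v')\le\tfrac12\|\mathbf t\|_\infty^2,\qquad \|\mathbf v'-\mathbf v\|_\infty\le\|\mathbf t\|_\infty.$$

Put $\mu_0=\mu(\mathbf v^{(0)})\le1$ and $\eta_\ell=2\rho(\mathbf v^{(\ell)})/\mu_0^2$, so that $\eta_0\le\frac14$. As long as $\mu(\mathbf v^{(\ell)})\ge\mu_0/2$, step $\ell$ has size at most $\mu_0\eta_\ell$, and $\eta_{\ell+1}\le\eta_\ell^2$. The total movement is then at most $\mu_0\sum_\ell4^{-2^\ell}<\mu_0/3$. By (3) and induction, the margin never falls below $\mu_0/2$. Hence $\eta_\ell\le4^{-2^\ell}$ for all $\ell$, and the iterates converge to a point with zero residual. ∎

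### D. Achievable Value of the Measure via Selection

A random candidate has independent entries, generated as follows. With probability $\varepsilon$, the entry $v_n$ is uniform on $\mathbb T$. Otherwise it is one of two points of $\mathbb T$ with midpoint $x_n/(1-\varepsilon)$, chosen with equal probability. Then
$$\mathbb Ev_n=x_n,\qquad \mathbb E|\operatorname{Im}(\bar yv_n)|\ge\tfrac2\pi\varepsilon|y|\quad(y\in\mathbb C).\tag{5}$$

**Lemma 4.** If $\sigma\le\varepsilon^2/2000$, the best of $J$ independent candidates has $\mathfrak q\le\frac18$ with probability at least $1-2^{-J}$.

*Proof.* It suffices to treat $J=1$. We have $\rho(\mathbf v)\le\|\mathbf\Pi(\mathbf v-\mathbf x)\|_\infty$, so $\mathbb E\rho(\mathbf v)\le9\sigma$ by Lemma 2.

All suprema below are over $\mathbf y\in\mathcal E$ with $\|\mathbf y\|_1=1$. Put
$$D=\sup_{\mathbf y}\Big|\sum_n\big(|\operatorname{Im}(\bar y_nv_n)|-\mathbb E|\operatorname{Im}(\bar y_nv_n)|\big)\Big|,$$
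and let $r_n$ be independent uniform signs. The contraction principle [14, Thm. 4.12] states that
$$\mathbb E\sup_{\mathbf w\in T}\Big|\sum_n r_n|w_n|\Big|\le2\,\mathbb E\sup_{\mathbf w\in T}\Big|\sum_n r_nw_n\Big|$$
for bounded $T\subset\mathbb R^N$. Therefore
$$\mathbb ED\overset{(a)}\le2\,\mathbb E\sup_{\mathbf y}\Big|\sum_nr_n|\operatorname{Im}(\bar y_nv_n)|\Big|
\overset{(b)}\le4\,\mathbb E\sup_{\mathbf y}|\mathbf y^\dagger(\mathbf r\circ\mathbf v)|
\overset{(c)}\le4\,\mathbb E\|\mathbf\Pi(\mathbf r\circ\mathbf v)\|_\infty\overset{(d)}\le36\sigma.$$
Here $(a)$ is symmetrization, $(b)$ is contraction conditional on $\mathbf v$, $(c)$ uses $\mathbf y=\mathbf\Pi\mathbf y$, and $(d)$ is Lemma 2.

By Markov's inequality, with probability at least $\frac12$ we have both $\rho\le36\sigma$ and $D\le144\sigma$. On this event, (5) gives $\mu\ge2\varepsilon/\pi-144\sigma\ge\varepsilon/2$. Also $\rho\le\varepsilon^2/32$, so $\mathfrak q\le\frac18$. ∎

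Lemmas 3 and 4 together prove the following criterion.

**Theorem 1.** Every proper subspace $\mathcal N\subset\mathbb C^N$ with $\sigma\le\varepsilon^2/2000$ is $\varepsilon$-complete.

## IV. Element Scaling Law

We return to the space (1) and estimate $\sigma$. A uniform bound $p_n\le Cm^2/N$ would lose a logarithm in (2). To reach the exact order, we show that the leverage decays away from the two ends of the surface.

### A. Leverage of Each Element

Let $d_n=1+\min(n,N-1-n)$. Denote the Poisson kernel by $Q_r(\theta)=(1-r^2)/|1-re^{i\theta}|^2$.

**Lemma 5.** Let $W\not\equiv0$ be a trigonometric polynomial of degree at most $(N-1)/2$ with $0\le W\le1$. Suppose that $W$ vanishes to order at least $2\nu$ at each node of multiplicity $\nu$. Put $h=-\log W$. For $1\le s\le d_n$ and $r=e^{-1/(2s)}$,
$$p_n\le2\,\big\langle\min(1,Q_r*h)\big\rangle.$$

*Proof.* Reversing and conjugating the coefficients preserves $\mathcal N$. Hence $p_n=p_{N-1-n}$, and we may assume $n\le(N-1)/2$.

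By the Fejér–Riesz theorem, $W(\theta)=|B(e^{i\theta})|^2$ for a polynomial $B(z)=\sum_kB_kz^k$ of degree at most $(N-1)/2$ with no zero in the open unit disc. It is divisible by $\prod_l(z-z_l)$. Put
$$S=\sum_{k\le n}|B_k|^2,\qquad u(z)=B(z)\sum_{k\le n}\bar B_kz^{n-k}.$$
Then $\mathbf u\in\mathcal N$ and $u_n=S$. Since $|B|\le1$ on $\mathbb T$, we also have $\|\mathbf u\|_2^2\le S$. Hence
$$p_n\le\|\mathbf e_n-\mathbf u\|_2^2\le1-S.$$

Next, $\sum_k|B_k|^2\le1$, and $r^{2k}\le e^{-1}$ for $k>n$. Therefore
$$(1-e^{-1})(1-S)\le1-\sum_k|B_k|^2r^{2k}=\big\langle1-|B(re^{i\theta})|^2\big\rangle=\big\langle1-e^{-Q_r*h}\big\rangle.$$
The last equality holds because $B$ has no zero in the open disc. The bound $1-e^{-a}\le\min(1,a)$ finishes the proof. ∎

We build $W$ from notches. We use the following consequence of the Montgomery–Vaughan form of Hilbert's inequality [15]. If the angles $\theta_l$ are pairwise at least $2\pi\Delta$ apart, then
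$$\sum_{n=0}^{M-1}\Big|\sum_lc_le^{in\theta_l}\Big|^2\ge(M-\Delta^{-1})\sum_l|c_l|^2.\tag{6}$$

**Lemma 6.** Let $M\ge16$ be an integer, and let $\Lambda$ be a set of angles that are pairwise at least $16\pi/M$ apart. There is a trigonometric polynomial $W_\Lambda$ of degree less than $M$, with $0\le W_\Lambda\le1$, that vanishes to order at least two on $\Lambda$. The function $h_\Lambda=-\log W_\Lambda$ satisfies
$$\langle h_\Lambda\rangle\le C|\Lambda|/M.\tag{7}$$
If $\Lambda=\{\theta_1\}$, then for every $\delta>0$,
$$\big\langle h_\Lambda\mathbf 1_{|\theta-\theta_1|\ge\delta}\big\rangle\le C/(M^2\delta).\tag{8}$$

*Proof.* Define
$$W_\Lambda(\theta)=\frac1M\min_{\mathbf c}\sum_{n=0}^{M-1}|y_n|^2,\qquad y_n=e^{in\theta}-\sum_{\theta_l\in\Lambda}c_le^{in\theta_l}.$$
This is the normalized squared distance of $(e^{in\theta})_{n<M}$ from a fixed subspace of dimension at most $|\Lambda|$. It is therefore a trigonometric polynomial of degree less than $M$ with values in $[0,1]$, and $\langle1-W_\Lambda\rangle\le|\Lambda|/M$. It vanishes on $\Lambda$, and its zeros have even order because it is nonnegative.

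Let $d$ be the distance from $\theta$ to $\Lambda$. If $d\ge8\pi/M$, then (6) gives $W_\Lambda(\theta)\ge\frac34$, so $h_\Lambda\le2(1-W_\Lambda)$. This region contributes at most $2|\Lambda|/M$ to (7).

If $0<d<8\pi/M$, let $\theta_1$ be the nearest point of $\Lambda$ and put $g=\lfloor M/8\rfloor\ge M/16$. Consider
$$y_n'=y_{n+g}-e^{ig\theta_1}y_n,\qquad 0\le n<M-g.$$
The frequency $\theta_1$ is absent from $\mathbf y'$, and the remaining frequencies are at least $8\pi/M$ apart. The coefficient of frequency $\theta$ has modulus $2\sin(gd/2)\ge2gd/\pi$. By (6),
$$4\|\mathbf y\|_2^2\ge\|\mathbf y'\|_2^2\ge\frac M2\Big(\frac{2gd}\pi\Big)^2,\qquad\text{so}\qquad W_\Lambda(\theta)\ge\frac12\Big(\frac{Md}{16\pi}\Big)^2.$$
Integrating the logarithm gives at most $C/M$ for each point of $\Lambda$. This proves (7).

For a single point, $W_\Lambda(\theta)=1-F_M(\theta-\theta_1)$, where
$$F_M(\theta)=\Big(\frac{\sin(M\theta/2)}{M\sin(\theta/2)}\Big)^2\le\frac{\pi^2}{M^2\theta^2}\qquad(|\theta|\le\pi).$$
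For $\delta\ge2\pi/M$, integrating $h_\Lambda\le2F_M(\theta-\theta_1)$ gives (8). For smaller $\delta$, (8) follows from (7). ∎

**Lemma 7.** Let $N\ge128m$ and $\tau=m^2/N$. There is an absolute constant $C_1$ with the following properties.

(a) Let $1\le q\le m$ be an integer. If no arc of length $512\pi q/N$ contains more than $q$ nodes, counted with multiplicity, then $p_n\le C_1mq/N$ for all $n$.

(b) For arbitrary nodes,
$$p_n\le\frac{C_1\tau}{\lambda_n},\qquad \lambda_n=\max\big\{1,\ \min(\tau d_n,m)^{1/3}\big\}.$$

*Proof.* Fix an integer $1\le q\le m$. Put $M=\lfloor N/(8q)\rfloor$ and $M'=\lfloor N/(4m)\rfloor$, both of which are at least 16. Divide the circle into $2\lfloor M/16\rfloor$ equal half-open arcs. Their length lies between $16\pi/M$ and $512\pi q/N$. Call an arc *crowded* if it contains more than $q$ nodes. There are at most $m/q$ crowded arcs.

Split the nodes in the other arcs into at most $2q$ classes. Each class uses arcs of one parity only and takes at most one node from each arc. Lemma 6 then applies to each class with length $M$. To each node in a crowded arc, apply Lemma 6 separately with length $M'$.

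Let $W$ be the product of all these notches. Its degree is at most $2q(M-1)+m(M'-1)\le(N-1)/2$, so Lemma 5 applies. Write $-\log W=h'+h''$, where $h'$ comes from the classes and $h''$ from the crowded arcs. By (7),
$$\langle h'\rangle\le Cm/M\le Cmq/N.\tag{9}$$
Under the hypothesis of (a), no arc is crowded, and (9) proves (a). Taking $q=m$ also proves (b) when $\lambda_n=1$.

For the remaining case, put $s=\min(d_n,N/m)$ and $r=e^{-1/(2s)}$. Let $U$ be the set of angles within distance $\delta$ of a crowded arc. Then
$$\langle\mathbf 1_U\rangle\le C(m/N+m\delta/q).\tag{10}$$

Consider the function $h_l$ of a single crowded node $z_l=e^{i\theta_l}$. In the convolution $Q_r*h_l$, a displacement of at least $\delta$ from $\theta_l$ requires a displacement of at least $\delta/2$ in one of the two factors. Since $Q_r(\theta)\le C/(s\theta^2)$, the bounds (7) and (8) give
$$\big\langle(Q_r*h_l)\mathbf 1_{|\theta-\theta_l|\ge\delta}\big\rangle\le\frac C{M'^2\delta}+\frac C{M's\delta}\le\frac{Cm}{Ns\delta}.$$
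The last step uses $1/M'\le8m/N\le8/s$. Summing over at most $m$ nodes,
$$\big\langle(Q_r*h'')\mathbf 1_{U^c}\big\rangle\le C\tau/(s\delta).\tag{11}$$

Now $\min(1,Q_r*h)\le Q_r*h'+\mathbf 1_U+(Q_r*h'')\mathbf 1_{U^c}$. Lemma 5 and (9)–(11) yield
$$p_n\le C\Big(\frac{mq}N+\frac{m\delta}q+\frac\tau{s\delta}\Big).$$
When $\lambda_n>1$, we have $\lambda_n^3=\tau s\le m$. Choose $q=\lceil m/\lambda_n\rceil$ and $\delta=\tau/\lambda_n^2$. Each of the three terms is then at most $2\tau/\lambda_n$, which proves (b). ∎

### B. Sufficient Number of Elements

**Theorem 2.** There is an absolute constant $C$ such that, for all $m\ge1$, all nodes $z_1,\dots,z_m\in\mathbb T$ and all $0<\varepsilon\le1$, the space (1) is $\varepsilon$-complete whenever
$$N\ge C\,\varepsilon^{-4}\log(2/\varepsilon)\,m^2.$$

*Proof.* We may assume $N\ge128m^2$. Each value of $d_n$ occurs at most twice, so
$$\sum_ne^{-\lambda_n}\le2\sum_{j\ge1}e^{-(\tau j)^{1/3}}+Ne^{-m^{1/3}}\le\frac{12}\tau+\frac{116}\tau.$$
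Here we used $\int_0^\infty e^{-u^{1/3}}du=6$, $N=m^2/\tau$, and $m^2e^{-m^{1/3}}\le6^6e^{-6}<116$.

Put $A=2\log(256/\tau)\ge2$. Then $A\lambda_n\ge A/2+\lambda_n$, and Lemma 7(b) gives
$$\sum_{n:\,p_n>0}e^{-C_1\tau A/p_n}\le\sum_ne^{-A\lambda_n}\le e^{-A/2}\,\frac{128}\tau=\frac12.$$
Comparison with (2) shows that
$$\sigma^2\le2C_1\tau\log(256/\tau).$$
For a sufficiently large $C$, the hypothesis on $N$ makes $\sigma\le\varepsilon^2/2000$. Theorem 1 now applies. ∎

In particular, take any coefficients with $|x_n|\le1$. A phase-only surface of this size, with $m=K^2$, produces exactly the same $K\times K$ channel matrix multiplied by $1-\varepsilon$.

### C. Necessary Number of Elements

**Lemma 8.** Let $f(z)=\sum_{j=0}^Df_jz^j$ satisfy $|f_0|=1$ and $|f_j|\le j+1$. If $f$ has a zero of order at least $m\ge1$ at $1$, then $D>m^2/36$.

*Proof.* Clearly $D\ge1$. Suppose that $6\sqrt D\le m$, and put $M=\lceil2\sqrt D\rceil$. Under the substitution $t=D\sin^2(\theta/2)$, the kernel $F_M(\theta)$ becomes a polynomial $G(t)$ of degree $M-1$. It satisfies $G(0)=1$ and
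$$0\le G(t)\le\frac D{M^2t}\le\frac1{4t}\qquad(0<t\le D).$$
The degree of $G^3$ is less than $6\sqrt D\le m$, so the zero at $1$ forces $\sum_jf_jG(j)^3=0$. Hence
$$1=|f_0|\le\sum_{j\ge1}\frac{j+1}{64j^3}<1,$$
which is a contradiction. ∎

**Theorem 3.** Let $N^\star(K)$ be the least integer such that nulling is feasible for all $N\ge N^\star(K)$ and all admissible directions. Then
$$\frac{K^2(K-1)^2}{36}<N^\star(K)\le CK^4.$$
Likewise, the number of coefficients needed for a unimodular polynomial to vanish at $m$ arbitrary points of $\mathbb T$ is $\Theta(m^2)$.

*Proof.* The upper bounds follow from Theorem 2 and Lemma 1.

For the lower bounds, let $N-1\le m^2/36$. Consider the set of $(z_1,\dots,z_m)\in\mathbb T^m$ for which $\prod_l(z-z_l)$ divides some $\mathbf v\in\mathbb T^N$. This set is closed, because $\mathbb T^N$ is compact and division by a monic polynomial is continuous. By Lemma 8 it does not contain $(1,\dots,1)$. Thus no $m$ distinct nodes sufficiently close to $1$ can be nulled.

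For $K$ users, take $m=K(K-1)$, $a_k=e^{itKk}$ and $b_j=e^{itj}$ with small $t>0$. All $K^2$ nodes are distinct and close to $1$. These directions are admissible, and nulling is infeasible for them. ∎

**Remark 1.** Theorem 2 permits repeated nodes. Together with Lemma 8, it shows that the largest possible order of a zero at $1$, among unimodular polynomials of degree $N$, is $\Theta(\sqrt N)$. Unlike [5], we do not exclude further zeros at unspecified points of the circle.

### D. Random Directions

The lower bound comes from clustered directions. Typical directions need far fewer elements.

**Theorem 4.** Fix $0<\varepsilon\le1$ and $\kappa<\infty$. Let the arguments of all $a_k$ and $b_j$ be independent, with densities at most $\kappa$. With probability tending to one as $K\to\infty$, the space (1) of the $K^2$ nodes is $\varepsilon$-complete for every
$$N\ge C\varepsilon^{-4}K^2\log^2K,$$
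where $C$ is an absolute constant. In particular, $O(K^2\log^2K)$ elements make nulling feasible with high probability, whereas $N\le K(K-1)$ elements almost surely do not.

*Proof.* Choose at most $7K^2$ test arcs of length $2K^{-2}$ such that every arc of length $K^{-2}$ lies in one of them. The probability that three of the $a_k$ lie in a common arc of length $2K^{-2}$ is at most $K^3(4\kappa K^{-2})^2\to0$. Condition on values of the $a_k$ with no such triple.

Each $j$ then places at most two nodes $a_kb_j$ in a given test arc. It places at least one with probability at most $2\kappa/K$, independently over $j$. With $u=\lceil\log K\rceil$, the probability that some test arc receives nodes from at least $u$ indices $j$ is at most
$$7K^2(2e\kappa/u)^u\to0.$$
Thus, with high probability, every arc of length $K^{-2}$ contains at most $q=2u$ nodes.

For the stated $N$ we have $512\pi q/N\le K^{-2}$. Lemma 7(a) gives $p_n\le C_1K^2q/N$, and (2) gives
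$$\sigma^2\le C_1K^2q\,\frac{\log(2N)}N.$$
The right side decreases in $N$. At the stated threshold, and for large $K$, it is at most $9C_1\varepsilon^4/C$. Theorem 1 applies when $C$ is large enough.

All $K^2$ nodes are distinct almost surely, so Lemma 1 gives feasibility. Finally, a nonzero polynomial with $N\le K(K-1)$ coefficients cannot have $K(K-1)$ distinct zeros. ∎

## V. Practical Selection Scheme

The existence proofs above give a two-stage scheme. Assume that the nodes are distinct.

- **Stage 1:** Draw $J$ candidates as in Section III-D.
- **Stage 2:** Apply $\ell$ refinement steps to each candidate, and keep the result with the smallest error at the nodes.

Each step (4) is a linear program in the $N$ phase increments, with the $2m$ real equality constraints
$$\sum_niv_nt_nz_l^n=x(z_l)-v(z_l),\qquad l=1,\dots,m.$$
A candidate whose program is infeasible is discarded. The margin $\mu$ never has to be computed.

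Under the hypothesis of Theorem 2, or on the event of Theorem 4, Lemmas 3 and 4 show that
$$\max_l|v(z_l)-x(z_l)|\le N\,4^{-2^\ell}$$
with probability at least $1-2^{-J}$. For fixed path gains, $O(\log\log(NP))$ steps therefore bring the interference below the noise level at transmit power $P$. This guarantee holds from a random start, whereas the convergence theorem for alternating projection in [6] is local.

## VI. Extension to Planar Surfaces

On an $N_1\times N_2$ surface, a node is a pair $(z,w)\in\mathbb T^2$ with response $\sum_{n_1,n_2}v_{n_1n_2}z^{n_1}w^{n_2}$. The node of link $(k,j)$ is the coordinatewise product of the two users' direction pairs.

**Theorem 5.** (a) If $\max(N_1,N_2)\ge C\varepsilon^{-4}\log(2/\varepsilon)K^4$, then for all directions, every channel matrix produced by coefficients of modulus at most $1-\varepsilon$ is also produced by unimodular coefficients.

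(b) If $N_1+N_2-2\le K^2(K-1)^2/36$, there are directions with $K^2$ distinct nodes for which no unimodular configuration cancels all cross links.

*Proof.* For (a), suppose $N_1\ge N_2$. Apply Theorem 2 to each row with fixed $n_2$, using the first coordinates of the nodes. Every row then has its target response at every node, and so does the whole surface.

For (b), choose the directions from the proof of Theorem 3 in both coordinates. The nodes have the form $(z,z)$, and the response is
$$f(z)=\sum_{n_1,n_2}v_{n_1n_2}z^{n_1+n_2}.$$
This polynomial has degree at most $N_1+N_2-2$, with $|f_0|=1$ and $|f_j|\le j+1$. Lemma 8 and the compactness argument of Theorem 3 apply without change. ∎

Thus the longer side of a planar surface obeys the same worst-case law, $\Theta(K^4)$.

## VII. Conclusions

We showed that exact phase-only nulling in $m$ arbitrary line-of-sight directions requires $\Theta(m^2)$ elements, replacing the earlier exponential guarantee by the optimal order. For $K$ users, the worst-case law is $\Theta(K^4)$, and $O(K^2\log^2K)$ elements suffice for random directions. At these sizes, the lack of amplitude control costs only an arbitrarily small fixed attenuation. The argument selects a random configuration by an alignment measure and then refines it to an exact solution. We have not determined the best constants, the best dependence on $\varepsilon$, or whether the logarithmic factor for random directions is needed.

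## References

[1] J. H. Lee, W. Choi, and B. D. Rao, "Multiuser diversity in interfering broadcast channels: Achievable degrees of freedom and user scaling law," arXiv:1111.1051.

[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] H. Steyskal, "Simple method for pattern nulling by phase perturbation," *IEEE Trans. Antennas Propag.*, vol. 31, 1983.

[4] J. S. Byrnes and D. J. Newman, "Null steering employing polynomials with restricted coefficients," *IEEE Trans. Antennas Propag.*, vol. 36, 1988.

[5] D. J. Newman and A. Giroux, "Properties on the unit circle of polynomials with unimodular coefficients," *Proc. Amer. Math. Soc.*, vol. 109, 1990.

[6] T. Jiang and W. Yu, "Interference nulling using reconfigurable intelligent surface," *IEEE J. Sel. Areas Commun.*, vol. 40, 2022; arXiv:2112.13261.

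[7] J. Wang, J. Sun, L. Liao, X. Liao, and Y. Liu, "Over-the-air interference nulling using passive RIS for two-way $K$-user interference channel," arXiv:2607.22259, 2026.

[8] A. Bondarenko, D. Radchenko, and M. Viazovska, "Optimal asymptotic bounds for spherical designs," *Ann. of Math.*, vol. 178, 2013.

[9] M. Talagrand, "Embedding subspaces of $L_1$ into $\ell_1^N$," *Proc. Amer. Math. Soc.*, vol. 108, 1990.

[10] H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis*. AMS, 1994.

[11] G. Kós, "Two Turán type inequalities," *Acta Math. Hungar.*, vol. 119, 2008.

[12] X. Chen and E. Price, "Active regression via linear-sample sparsification," in *Proc. COLT*, 2019.

[13] P. Borwein, T. Erdélyi, and G. Kós, "Littlewood-type problems on $[0,1]$," *Proc. London Math. Soc.*, vol. 79, 1999.

[14] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.

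[15] H. L. Montgomery and R. C. Vaughan, "Hilbert's inequality," *J. London Math. Soc.* (2), vol. 8, 1974.
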